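\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bigo}{\mathcal{O}}

\title{Plane Oriented Spanners for Arbitrary Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{oriented $t$-spanner} is a geometric graph with one-way edges in which any two points lie on a closed walk at most $t$ times as long as the shortest triangle through them. Buchin et al.\ (ESA 2023) constructed plane oriented spanners of constant dilation for points in convex position, and asked whether such spanners exist for general point sets.

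We show that they do. Every set of $n$ points in the plane, no three on a line, has a triangulation that can be oriented with dilation less than $8000$, and it can be computed in $\bigo(n^2\log n)$ time.

If collinear points are allowed, no constant bound is possible. For every point set not contained in a line, we compute a plane oriented graph that serves each pair of points within a constant factor of the best that any plane oriented graph can do for that pair. We also show that in general position the total length can be kept within a constant factor of the minimum spanning tree, whereas a vertex of degree $n-1$ can be unavoidable.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n\geq 3$ points in the Euclidean plane. An \emph{undirected $t$-spanner} is a graph on $P$ that connects any two points $p,q$ by a path of length at most $t|p-q|$. Spanners without crossings have received particular attention~\cite{BS}. We call a graph on $P$ \emph{plane} if its edges are straight segments that neither cross nor contain a point of $P$ in their interior.

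Buchin, Gudmundsson, Kalb, Popov, Rehs, van Renssen and Wong~\cite{OS} introduced spanners for networks in which each link can be used in one direction only. A directed graph is \emph{oriented} if it has no two opposite edges. In such a graph $G$, let $C_G(p,q)$ be a shortest closed walk through $p$ and $q$. Let $\Delta(p,q)$ be a triangle of minimum perimeter formed by $p$, $q$ and a third point of $P$; this triangle may be degenerate.

\begin{definition}[oriented dilation~\cite{OS}]
The \emph{oriented dilation} of $G$ is the maximum of $|C_G(p,q)|/|\Delta(p,q)|$ over all distinct $p,q\in P$. If it is at most $t$, then $G$ is an \emph{oriented $t$-spanner}.
\end{definition}

When crossings are allowed, oriented spanners are by now well understood. There are $(2+\varepsilon)$-spanners with $\bigo(n)$ edges~\cite{SoCG}, and Bhore et al.~\cite{Bhore} and Filtser and Spector~\cite{FS} recently lowered the dilation to $3/2+\varepsilon$. Kalb's thesis~\cite{Kalb} gives an account of the area.

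Much less is known in the plane case. The main two-dimensional result of~\cite{OS} is that the greedy triangulation of a point set in \emph{convex position} can be oriented with constant dilation. The bound stated there is $7.2\,t_g$, where $t_g$ is the undirected dilation of the greedy triangulation; see~\cite{Greedy} for recent work on $t_g$ for convex sets. The same paper shows that the greedy, Delaunay, minimum weight and minimum dilation triangulations all have unbounded oriented dilation on suitable point sets. It asks whether a plane spanner of constant oriented dilation always exists, and whether it can be computed efficiently. To our knowledge, no bound was known beyond convex position.

We answer both questions positively. In Section~\ref{sec:orient} we reduce them to an undirected problem: find a triangulation that is a spanner and in which every edge lies on a short cycle. In Section~\ref{sec:general} we construct such a triangulation for points in \emph{general position}, meaning that no three are collinear.

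Short cycles are created by a known augmentation step. Kranakis et al.~\cite{KKMS} showed that a connected plane graph can be made $2$-edge-connected with edges at most three times as long as its longest edge. We use the procedure of Akitaya et al.~\cite{Akitaya}, which closes convex walks of two or three edges by geodesics. One application of it does not suffice, since long edges can obstruct the short cycles needed by short edges. We therefore augment at every length scale, before the longer Delaunay edges are inserted, and reroute those edges afterwards. The main point is an invariant showing that the rerouting costs only a constant factor over all scales together.

In Section~\ref{sec:collinear} we drop the general position assumption. The optimal dilation is then unbounded, and we match it up to a constant factor for every pair of points. In Section~\ref{sec:other} we consider weight and degree, and the questions of~\cite{OS} on detour dilation and cyclic dilation. Our contribution is the range of point sets covered: we have not optimised the constant, and for convex position the construction of~\cite{OS} is simpler and faster.

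\begin{table}[ht]
\centering\small
\caption{Plane oriented spanners in two dimensions}
\medskip
\begin{tabular}{c|c|c|c}
\textbf{Point set} & \textbf{Dilation} & \textbf{Time} & \textbf{Reference}\\ \hline
convex position & $\bigo(1)$ & $\bigo(n\log n)$ & \cite{OS}\\
general position & $<8000$ & $\bigo(n^2\log n)$ & Theorem~\ref{thm:main}\\
general position & $\bigo(1)$, with weight $\bigo(\mathrm{MST})$ & polynomial & Corollary~\ref{cor:light}\\
not all on a line & $\bigo(1)\cdot{}$optimum & polynomial & Theorem~\ref{thm:all}
\end{tabular}
\end{table}

\section{From Short Cycles to Orientations}\label{sec:orient}

For a pair $e=\{p,q\}$ of points, let $|e|=|p-q|$ and
\[
\delta(e)=\max\Bigl\{|e|,\ \min_{r\in P\setminus e}\min\{|p-r|,|q-r|\}\Bigr\}.
\]
The triangle inequality gives $2\delta(e)\leq|\Delta(p,q)|\leq4\delta(e)$.

The next lemma applies the greedy orientation of triangles from~\cite{OS} to a sparse family of triangles, as in~\cite{SoCG}. Closed walks are concatenated along the paths of an undirected spanner also in~\cite{FS}.

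\begin{lemma}\label{lem:orient}
Let $H$ be an undirected $t$-spanner for $P$. Suppose that each edge $e$ of $H$ is a side of a triangle $\tau(e)$ with vertices in $P$ and perimeter at most $K\delta(e)$. Then the union of these triangles has an orientation $G$ of dilation at most $K(2t+1)$.
\end{lemma}
\begin{proof}
Process the triangles by increasing perimeter. If at most one side of the current triangle has a direction, complete it to a directed cycle; otherwise skip it. At the end, direct the remaining edges arbitrarily.

If $\tau$ is skipped, two of its sides lie on directed triangles that are no longer than $\tau$. These triangles share a vertex and together contain all vertices of $\tau$. In either case, the endpoints of an edge $e$ of $H$ lie on a closed walk of length at most $2K\delta(e)$.

Let $e_1,\dots,e_k$ be a shortest path from $p$ to $q$ in $H$, and write $\Delta=|\Delta(p,q)|$. Its length is $L\leq t|p-q|\leq t\Delta/2$. For $i<k$ we have $\delta(e_i)\leq|e_i|+|e_{i+1}|$. Some vertex of $\Delta(p,q)$ is not an endpoint of $e_k$, and it is within distance $\Delta/2$ of $q$. Hence $\delta(e_k)\leq|e_k|+\Delta/2$. Concatenating the closed walks of $e_1,\dots,e_k$ gives
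\[
|C_G(p,q)|\leq 2K\sum_{i=1}^k\delta(e_i)\leq 2K\bigl(2L+\Delta/2\bigr)\leq K(2t+1)\Delta. \qedhere
\]
\end{proof}

In a triangulation, short triangles can be obtained from short cycles with any number of edges.

\begin{observation}\label{obs:face}
If an edge $e$ of a triangulation lies on a cycle of length $L$, then $e$ is a side of a triangular face of perimeter at most $L$.
\end{observation}
\begin{proof}
Take the face at $e$ inside the cycle. It is contained in the convex hull of the cycle, whose perimeter is at most $L$.
\end{proof}

\section{Point Sets in General Position}\label{sec:general}

We start from the Delaunay triangulation $D$ of $P$. Apart from $D$ being plane, we use two facts. Any two points $p,q$ are connected in $D$
\begin{itemize}
\item[(D1)] by a path of length at most $1.998|p-q|$~\cite{Xia}, and
\item[(D2)] by a path of length at most $2.42|p-q|$ in which every edge has length at most $|p-q|$~\cite{BMNSZ}.
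\end{itemize}
If $P$ has cocircular points (or, in Section~\ref{sec:collinear}, collinear points), we take the Delaunay triangulation of an infinitesimal generic perturbation of $P$ and subdivide its edges at the points of $P$ that they contain. In the limit this is a plane graph on $P$ that satisfies (D1) and (D2).

\subsection{Geodesics}

Let $G$ be an undirected plane graph on $P$, which may be disconnected and have isolated vertices. We identify $G$ with the union of its vertices and edges. We write $d_G(x,y)$ for the length of a shortest path in this set, so $x$ and $y$ may be interior points of edges. A \emph{corner} is the angle between two edges that are consecutive around a vertex. It is \emph{convex} if it is smaller than $\pi$. The \emph{gaps} of a segment between two points of $P$ are the open segments that remain when $G$ is removed from it.

A \emph{curve} $c$ is a polygonal path with both ends in $P$ that otherwise runs inside one face $F$ of $G$. Its \emph{geodesic} $\gamma(c)$ is the shortest path homotopic to $c$ in $F$, where touching the boundary is allowed in the limit. Formally, we lift $c$ to the universal cover of $F$, completed by its boundary, and project the shortest path between the ends of the lift.

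Shortest paths in this cover behave as in a simple polygon~\cite{HS}. They are unique, so any two of them have a connected intersection. A path is shortest if and only if it is straight except at points of $P$, where it makes an angle of at least $\pi$ inside the face. Thus $\gamma(c)$ is a walk on $P$ of length at most $|c|$ that crosses no edge of $G$ and passes through no convex corner. We subdivide it at every point of $P$ that it meets. The following facts are standard (see also~\cite{EKL}); we include the arguments.

\begin{lemma}\label{lem:geo}
\begin{enumerate}
\item[(i)] If a family of curves has no intersections or self-intersections, except at the ends of the curves, then adding the edges of all their geodesics to $G$ gives a plane graph.
\item[(ii)] If a curve $c$ avoids certain gaps of a segment, then $\gamma(c)$ is also the geodesic of $c$ in the subdivision obtained by adding these gaps to $G$. In particular, it crosses none of them.
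\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that two of the edges cross. Lift their geodesics, or the same geodesic twice, so that the lifted edges cross. The two lifts have no other common point, so the ends of one separate the ends of the other on the boundary of the cover. The corresponding lifts of the curves have the same ends and must therefore meet in an interior point. This contradicts the assumption.

(ii) The geodesic of $c$ in the finer subdivision bends only in corners larger than $\pi$. A new vertex in the interior of an edge has no such corner. So this geodesic bends only at points of $P$, with an angle of at least $\pi$ inside $F$. It is homotopic to $c$ in $F$, and hence equals $\gamma(c)$.
\end{proof}

We say that a curve \emph{follows} a path in $G$ if it runs arbitrarily close to it along one side, and we pass to the limit when bounding lengths. The \emph{footprint} of a curve consists of its two ends and the parts of $G$ that it follows.

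\subsection{The Construction}

\paragraph{Algorithm.}
Initially $G$ has no edges, $S=0$, and all edges of $D$ are \emph{waiting}. As long as some edge is waiting, we run a \emph{phase} with the new \emph{scale}
\[
S\leftarrow\max\{9S,\ \text{length of the shortest waiting edge}\}.
\]
A phase consists of the two steps below. After the last phase, we extend $G$ arbitrarily to a triangulation $T$.

\paragraph{Step 1: rerouting.}
The phase \emph{handles} all waiting edges of length at most $S$, which then stop waiting. For each such edge $uv$ that is not yet in $G$, we choose a curve as follows. The segment $uv$ meets $G$ in finitely many points, including $u$ and $v$. Going from $u$ to $v$, let $y$ be the first of these points after $u$ with $d_G(y,v)\leq0.8S$, and let $x$ be the one before $y$. If $x\in P$, let $x^*=x$. Otherwise, let $x^*$ be the nearer endpoint of the edge of $G$ that contains $x$. Define $y^*$ in the same way. The curve follows $G$ from $x^*$ to $x$, traverses the gap $xy$, and follows $G$ from $y$ to $y^*$. Once all curves are chosen, we add their geodesics to $G$.

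\paragraph{Step 2: closing.}
We cut the boundary walks of the faces of $G$ at all corners that are not convex. A boundary walk with only convex corners is cut at an arbitrary corner. We discard the pieces that consist of a single edge, and split every other piece into \emph{blocks} of two or three consecutive edges. For each block that is not a closed triangle, we take the curve that follows the block on the side of its face. We add the geodesics of all these curves to $G$.

\medskip
Both steps keep $G$ plane by Lemma~\ref{lem:geo}(i). In Step~1 the chosen gaps are disjoint, since $D$ is plane. On each side of an edge of $G$, the curves arriving in one half of the edge all go to the same endpoint, so they can be nested without crossing. In Step~2 each side of an edge belongs to at most one block, so the curves are again disjoint except at their ends.

\subsection{Analysis}

We first show that Step~2 creates short cycles. This is the part of the argument that goes back to~\cite{Akitaya}.

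\begin{lemma}\label{lem:block}
After Step~2, every block of length $L$ is part of a cycle of length at most $2L$. Every edge that shares an endpoint with another edge at the start of Step~2 belongs to a block.
\end{lemma}
\begin{proof}
The first claim is clear for a closed triangle. For any other block, the segment between its two ends completes it to a simple polygon $\Pi$. Indeed, for a block $q,p,a,b$, the convex corners at $p$ and $a$ put $q$ and $b$ strictly on the same side of the line $pa$, and the edges $qp$ and $ab$ are disjoint.

The inner corners of the block are interior angles of $\Pi$, so its curve $c$ runs inside $\Pi$. By Lemma~\ref{lem:geo}(ii), applied to the gaps of the closing segment, $\gamma(c)$ stays in $\Pi$. Within $\Pi$, it could visit an inner vertex of the block only through the convex corner there, which is impossible. Hence $\gamma(c)$ contains a path of length at most $L$ that joins the ends of the block and avoids its inner vertices. This path completes the cycle.

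At a vertex of degree at least two, the two corners next to an edge sum to at most $2\pi$. By general position neither equals $\pi$, so one of them is convex. This proves the second claim.
\end{proof}

A waiting edge may be crossed by many edges of $G$, added in many different phases. The key lemma says that each crossing is nevertheless close, within $G$, to one of the two ends of the waiting edge.

\begin{lemma}[invariant]\label{lem:inv}
At the start of the phase with scale $S$:
\begin{enumerate}
\item[(I1)] every edge of $G$ has length at most $S/2$;
\item[(I2)] if $uv$ is waiting and $z$ is a point of $G$ on $uv$, then $\min\{d_G(z,u),d_G(z,v)\}\leq0.8S$.
\end{enumerate}
After Step~1 of this phase, every edge of $G$ has length at most $1.5S$.
\end{lemma}
\begin{proof}
Both statements hold for the first phase, where $G$ has no edges. Assume that they hold for the phase with scale $S$. The next scale is at least $9S$.

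A geodesic of Step~1 has length at most $S/4+S+S/4=1.5S$. Hence a block has length at most $4.5S$, and so has its geodesic. This gives (I1) for the next phase.

For (I2), let $uv$ be an edge that is still waiting after this phase. If $uv$ is an edge of $G$ at that time, then (I2) follows from (I1). Otherwise, any point $z$ of $uv$ that is added to $G$ in one of the two steps is a crossing of a geodesic $\gamma(c)$ with a gap $m$ of $uv$. Here gaps refer to the graph at the start of that step.

By Lemma~\ref{lem:geo}(ii), the curve $c$ meets $m$. Away from its footprint, $c$ can only run along a different edge of $D$, which does not meet $m$. Since $c$ is otherwise arbitrarily close to its footprint, an end $w$ of $m$ lies on the footprint. This point $w$ of $uv$ was in $G$ before the step. We bound the distance from $z$ to $w$ after the step.
\begin{itemize}
\item In Step~1, $w$ is within distance $S/4$ of an end of $\gamma(c)$, so $d_G(z,w)\leq S/4+1.5S=1.75S$.
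\item In Step~2, $w$ lies on the block. The block and its geodesic form a closed walk of length at most $9S$, so $d_G(z,w)\leq4.5S$.
\end{itemize}
Distances in $G$ never increase. So after the phase, every point of $G$ on $uv$ is within distance
\[
0.8S+1.75S+4.5S=7.05S\leq0.8\cdot9S
\]
of $u$ or $v$.
\end{proof}

\begin{lemma}\label{lem:reroute}
After Step~1 of the phase that handles the edge $uv$, we have $d_G(u,v)\leq24.4|u-v|$.
\end{lemma}
\begin{proof}
The choice of the scale gives $S<9|u-v|$. We may assume that $uv$ was not already in $G$. Either $x=u$, or $d_G(x,v)>0.8S$ at the start of the phase. In both cases (I2) gives $d_G(u,x)\leq0.8S$. Walking through $u,x,x^*,y^*,y,v$ yields
\[
d_G(u,v)\leq0.8S+\tfrac S4+\bigl(|u-v|+\tfrac S2\bigr)+\tfrac S4+0.8S=|u-v|+2.6S\leq24.4|u-v|. \qedhere
\]
\end{proof}

It remains to find a short cycle through every edge of $T$. This includes short edges that appear only in a late phase or in the final triangulation.

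\begin{proposition}\label{prop:tri}
The triangulation $T$ is an undirected $48.8$-spanner, and every edge $e$ of $T$ is a side of a face of perimeter at most $81\delta(e)$.
\end{proposition}
\begin{proof}
The first claim follows from (D1) and Lemma~\ref{lem:reroute}, as $1.998\cdot24.4<48.8$.

Let $e=\{p,q\}$ be an edge of $T$, and let $\delta=\delta(e)$. Among the edges of $D$ of length at most $\delta$, take a longest one and consider the phase that handles it. Its scale satisfies $S<9\delta$. Let $G'$ be the graph after Step~1 of this phase. By (D2) and Lemma~\ref{lem:reroute}, any two points $a,b\in P$ with $|a-b|\leq\delta$ satisfy
\begin{equation}\label{eq:local}
d_{G'}(a,b)\leq2.42\cdot24.4\,|a-b|\leq60|a-b|.
\end{equation}
We distinguish two cases.
\begin{enumerate}
\item[i)] If $e$ is not in $G'$, then $e$ and a shortest path from $p$ to $q$ in $G'$ form a cycle of length at most $61\delta$.
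\item[ii)] Suppose that $e$ is in $G'$. Some third point is within distance $\delta$ of $p$ or $q$, so by~\eqref{eq:local} it lies in the component of $e$. Hence $e$ shares an endpoint with another edge of $G'$. By Lemmas~\ref{lem:block} and~\ref{lem:inv}, Step~2 puts $e$ on a cycle of length at most $9S<81\delta$.
\end{enumerate}
In both cases Observation~\ref{obs:face} provides the face.
\end{proof}

\begin{theorem}[plane oriented spanner]\label{thm:main}
For every set $P$ of $n\geq3$ points in general position, an oriented triangulation of $P$ with dilation less than $8000$ can be computed in $\bigo(n^2\log n)$ time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:orient} with $H=T$ and the faces given by Proposition~\ref{prop:tri}. The dilation is at most $81\cdot(2\cdot48.8+1)<8000$.

For the running time, note that $G$ always has $\bigo(n)$ edges. There are $\bigo(n)$ phases, since each handles an edge of $D$. At the start of each step we compute an auxiliary triangulation containing $G$ in $\bigo(n\log n)$ time. For one edge of $D$, the points $x$ and $y$ are found in $\bigo(n\log n)$ time by sorting the crossings and running Dijkstra's algorithm. Each curve consists of a constant number of segments and so crosses $\bigo(n)$ auxiliary triangles. Its geodesic is then found in $\bigo(n)$ time by the funnel algorithm~\cite{HS}.

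In Step~2 we skip any block all of whose edges belonged to blocks of earlier phases. Those edges already lie on cycles of length at most $9S$, so the analysis is unaffected. Only $\bigo(n)$ blocks remain over all phases. The final triangulation and its orientation take $\bigo(n\log n)$ time.
\end{proof}

\section{Point Sets with Collinear Points}\label{sec:collinear}

From now on $P$ may contain collinear points, but it is not contained in a line. Let $\Delta^*(p,q)$ be a shortest \emph{non-degenerate} triangle formed by $p$, $q$ and a third point of $P$.

\begin{observation}\label{obs:lower}
Every plane oriented graph $G$ on $P$ satisfies $|C_G(p,q)|\geq|\Delta^*(p,q)|$ for all distinct $p,q\in P$.
\end{observation}
\begin{proof}
The edges of a plane graph that lie on one line form a forest, and an oriented forest has no closed walk through two points. So $C_G(p,q)$ visits a point $r$ off the line $pq$, and it is at least as long as the triangle $pqr$.
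\end{proof}

For example, $n-1\geq3$ collinear points and one distant point force an arbitrarily large dilation. We show that Observation~\ref{obs:lower} is the only obstruction.

\begin{theorem}[arbitrary point sets]\label{thm:all}
There is an absolute constant $c_0$ with the following property. For every finite point set $P$ not contained in a line, a plane oriented graph $G$ on $P$ with
\[
|C_G(p,q)|\leq c_0\,|\Delta^*(p,q)|\qquad\text{for all distinct }p,q\in P
\]
can be computed in polynomial time. In particular, the minimum dilation of a plane oriented spanner can be approximated within the factor $c_0$.
\end{theorem}

Let $s(p)$ be the radius of the smallest closed disk centred at $p$ that contains three non-collinear points of $P$. Then $|s(p)-s(q)|\leq|p-q|$, and the points of $P$ at distance less than $s(p)$ from $p$ lie on one line. Since $|p-q|+s(p)\leq|\Delta^*(p,q)|$, it suffices to achieve
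\begin{equation}\label{eq:goal}
|C_G(p,q)|=\bigo\bigl(|p-q|+s(p)\bigr).
\end{equation}

\paragraph{Idea.}
We thin out dense runs of collinear points, apply a variant of the algorithm to the remaining points, and put the deleted points back by subdividing edges.

Fix $\varepsilon=1/200$. Call $Q\subseteq P$ a \emph{skeleton} if every $p\in P\setminus Q$ lies on a segment $ab$ with $a,b\in Q$ and $|a-b|\leq\varepsilon s(p)$. We choose this segment so that it contains no further point of $Q$, and call it the \emph{carrier} of $p$. Starting from $Q=P$, we delete points one at a time as long as $Q$ remains a skeleton. Below, $\delta_Q$ is $\delta$ taken with respect to the final set $Q$, while $s$ always refers to $P$.

\begin{lemma}\label{lem:skeleton}
Let $x,y\in Q$ be distinct. Then
\begin{enumerate}
\item[(i)] $Q$ has three non-collinear points within distance $2s(x)$ of $x$, and
\item[(ii)] $s(x)\leq1600\,\delta_Q(\{x,y\})$.
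\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take three non-collinear points of $P$ within distance $s(x)$ of $x$. Replace each one that is not in $Q$ by the ends of its carrier, which has length at most $2\varepsilon s(x)$. The resulting points lie within distance $2s(x)$ of $x$, and their convex hull contains the original triple.

(ii) Let $r=\varepsilon s(x)/4$, and suppose that the disk of radius $r$ around $x$ contains at least three points of $Q$. They lie on a line $\ell$ through $x$, so the disk contains three points $a,w,b$ of $Q$ that are consecutive on $\ell$. Let $p$ be either $w$ or a deleted point whose carrier ends at $w$. Then
\[
|p-w|\leq\varepsilon s(p)\leq\varepsilon\bigl(s(x)+r+|p-w|\bigr).
\]
This implies $|p-x|<s(x)$, and so $p\in\ell$. Hence $p$ lies on $ab$, and $|a-b|\leq2r\leq\varepsilon(s(x)-r)\leq\varepsilon s(p)$. Thus $w$ could be deleted, a contradiction.

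The disk of radius $2\delta_Q(\{x,y\})$ around $x$ does contain three points of $Q$. Therefore $2\delta_Q(\{x,y\})>r$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We run the algorithm of Section~\ref{sec:general} on $Q$, with three changes.
\begin{itemize}
\item The factor $9$ in the choice of the scale is replaced by $30$.
\item When choosing scales, the numbers $400s(x)$ for $x\in Q$ are treated as the lengths of additional waiting edges. Handling one of them adds nothing to $G$ in Step~1.
\item In Step~2, blocks are formed from two or three \emph{links} instead of two or three edges.
\end{itemize}
To define links, call a vertex \emph{flat} if it has exactly two edges and they are collinear. Call it a \emph{joint} if it has at least two edges and is not flat. The graph $G$ decomposes into straight paths whose inner vertices are flat and whose ends are not. Such a path is a single link if its length is at most $5S$. Otherwise, the shortest subpath of length at least $S$ at each of its ends is a link, and each remaining edge is a link by itself. Edges have length at most $1.5S$ at this time, so links have length at most $5S$. A link that ends at a joint has a convex corner there, and hence belongs to a block.

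The first claim of Lemma~\ref{lem:block} still holds. We only need to check that the geodesic avoids the flat inner vertices of the links of its block. Inside $\Pi$, it could reach such a vertex only by running along the link. As it cannot bend at a straight corner, it would reach both ends of the link, and one of these is a convex inner corner of the block.

Blocks now have length at most $15S$. The proof of Lemma~\ref{lem:inv} carries over, because $15S\leq30S/2$ and $0.8S+1.75S+15S\leq0.8\cdot30S$. Lemma~\ref{lem:reroute} holds with the factor $1+2.6\cdot30=79$. So the resulting triangulation $T$ of $Q$ is an undirected $158$-spanner.

\smallskip\noindent\emph{Short cycles.}
Let $e=\{x,y\}$ be an edge of $T$, and let $L=\max\{|e|,400s(x)\}$. By Lemma~\ref{lem:skeleton}(ii), $L=\bigo(\delta_Q(e))$. Among the Delaunay lengths and the additional numbers, take the largest one not exceeding $L$, and consider the phase that handles it. Its scale satisfies $400s(x)\leq S<30L$. Let $G'$ be the graph after Step~1 of this phase. As in~\eqref{eq:local}, we have $d_{G'}(a,b)\leq192|a-b|$ for all $a,b\in Q$ with $|a-b|\leq L$.

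If $e$ is not in $G'$, then it lies on a cycle of length at most $193|e|$. Otherwise, Lemma~\ref{lem:skeleton}(i) gives a point of $Q$ off the line of $e$ that is reached from $x$ by a path in $G'$ of length at most $384s(x)<S$. This path leaves the line at a joint. Hence the straight path containing $e$ ends at a joint at distance less than $S$ from $x$, and $e$ belongs to the link at that joint. So Step~2 puts $e$ on a cycle of length at most $30S$.

In both cases the cycle has length $\bigo(\delta_Q(e))$. By Observation~\ref{obs:face} and Lemma~\ref{lem:orient}, $T$ has an orientation in which any two points $x,y\in Q$ lie on a closed walk of length $\bigo(\delta_Q(\{x,y\}))$. By Lemma~\ref{lem:skeleton}(i), this is $\bigo(|x-y|+s(x))$.

\smallskip\noindent\emph{Restoring the deleted points.}
Let $ab$ be the carrier of a point $p$. A shortest path from $a$ to $b$ in $T$ stays within distance $159|a-b|<s(p)$ of $p$, and therefore on the line $ab$. Since $a$ and $b$ are consecutive points of $Q$ on this line, $ab$ is an edge of $T$. We subdivide each carrier at the deleted points on it, keeping its direction. The result is a plane oriented graph $G$ on $P$.

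The carrier and a shortest directed path back to its tail form a closed walk through $p$ and $a$. Its length is $\bigo(|a-b|+s(a))=\bigo(s(p))$. So every $p\in P$ shares a closed walk of length $\bigo(s(p))$ with a point of $Q$ at distance at most $\varepsilon s(p)$. For a pair $p,q$, we join their two closed walks by a closed walk through these two points of $Q$. Since $s(q)\leq s(p)+|p-q|$, this gives~\eqref{eq:goal}.

There are $\bigo(n)$ phases, and all steps take polynomial time. The claim on approximation follows from Observation~\ref{obs:lower}.
\end{proof}

\section{Weight, Degree and Cycles}\label{sec:other}

Undirected plane spanners can also be made light and of bounded degree~\cite{BS}. The first property carries over to oriented spanners, and the second does not. The \emph{weight} $w(H)$ of a graph $H$ is the sum of its edge lengths.

\begin{corollary}\label{cor:light}
For every point set $P$ in general position, a plane oriented $\bigo(1)$-spanner of weight $\bigo(w(\mathrm{MST}(P)))$ can be computed in polynomial time.
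\end{corollary}
\begin{proof}
Every connected weighted planar graph has a subgraph, computable in polynomial time, that preserves distances within a factor $3$ and weighs at most twice as much as a minimum spanning tree of the graph~\cite{ADDJS}. Let $H$ be such a subgraph of $T$. Since $T$ is a $48.8$-spanner, $H$ is an $\bigo(1)$-spanner of weight $\bigo(w(\mathrm{MST}(P)))$. Apply Lemma~\ref{lem:orient} to $H$ and the faces given by Proposition~\ref{prop:tri}. The result is plane and has weight at most $81\sum_{e\in H}\delta(e)$.

For each edge $e$ of $H$, choose an endpoint of degree at least two, and let $f$ be a shortest other edge at this endpoint. Then $\delta(e)\leq\max\{|e|,|f|\}$. If $|f|>|e|$, then $e$ is the unique shortest edge at the endpoint, so each $f$ occurs in this way at most twice. Hence $\sum_{e\in H}\delta(e)\leq3w(H)$.
\end{proof}

\begin{proposition}
For every $t\geq1$ and $n\geq3$, there are $n$ points in convex position on which every plane oriented $t$-spanner has a vertex of degree $n-1$.
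\end{proposition}
\begin{proof}
Let $p_i=(M^i,M^{2i})$ and $P_i=\{p_1,\dots,p_i\}$. For large $M$, all later points are at distance more than $3t\operatorname{diam}(P_i)$ from $P_i$. So for $i\geq3$, the subgraph that a $t$-spanner induces on $P_i$ is strongly connected. In particular $P_3$ induces a triangle, and $p_i$ has two neighbours in $P_{i-1}$. If $p_1p_{i-1}$ is an edge, then planarity leaves only $p_1$ and $p_{i-1}$ as these neighbours. By induction, $p_1$ is adjacent to all other points.
\end{proof}

Buchin et al.~\cite{OS} also propose two undirected measures. \emph{Detour dilation} compares $|\Delta(p,q)|$ with the shortest path from $p$ to $q$ that avoids the edge $pq$. They ask whether some triangulation has constant detour dilation. By Proposition~\ref{prop:tri} and $|\Delta(p,q)|\geq2\delta(\{p,q\})$, the triangulation $T$ has detour dilation at most $41$.

\emph{Cyclic dilation} compares $|\Delta(p,q)|$ with the shortest cycle through $p$ and $q$, where no vertex may be repeated. Here the answer for plane graphs is negative, so closed walks cannot be replaced by cycles in Theorem~\ref{thm:main}.

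\begin{observation}
There are sets of $n$ points in convex position on which every plane graph has cyclic dilation $\Omega(n)$.
\end{observation}
\begin{proof}
Let $p_i=(i,\eta i^2)$ for a sufficiently small $\eta>0$. Suppose that for every $1<k<n$, the points $p_{k-1}$ and $p_{k+1}$ lie on a cycle that avoids the edge $p_1p_n$. One of the two paths between them on this cycle avoids $p_k$, and so contains an edge $p_ip_j$ with $i<k<j$.

Among all edges $p_ip_j$ other than $p_1p_n$, take one that maximises $j-i$. It has an endpoint $p_k$ with $1<k<n$. The edge passing over $p_k$ either crosses it or has a larger difference of indices, a contradiction.

So for some $k$, every cycle through $p_{k-1}$ and $p_{k+1}$ contains $p_1p_n$ and has length at least $2(n-1)$. On the other hand, $|\Delta(p_{k-1},p_{k+1})|\leq5$.
\end{proof}

\section{Conclusion and Outlook}

Plane oriented spanners of constant dilation exist for all point sets in general position. With collinear points, the length of the shortest non-degenerate triangle determines, up to a constant factor, what can be achieved for each pair. Two quantitative questions remain open.
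\begin{itemize}
\item What is the best constant in Theorem~\ref{thm:main}? The lower bound of~\cite{OS} for one-page embeddings, transferred to a flat convex arc, shows that it is at least $2$. We expect it to be far below $8000$.
\item Can a plane oriented $\bigo(1)$-spanner be computed in $\bigo(n\log n)$ time, as in the convex case? Our algorithm adds only $\bigo(n)$ edges, but it reroutes each Delaunay edge and computes each geodesic from scratch.
\end{itemize}

\end{document}
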